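\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cxf}{\operatorname{cx}_F}
\newcommand{\tH}{\widetilde H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Polytopal complexes, depth of fiber cones and
hardness of Frobenius complexity of Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
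\maketitle
\sloppy

\begin{abstract}
Let $R$ be the Hibi ring of a finite poset $P$ over a field $\KK$ and
$\omega$ its canonical ideal.
We determine the polytopal complexes underlying the fiber cones of
$\omega$ and $\omega^{(-1)}$, which solves a problem of Miyazaki.
We show that the homology of an arbitrary simplicial complex occurs in
the local cohomology of these fiber cones, and we find all the ways in
which their depth can vary with the characteristic of $\KK$.
Further, we show that computing the analytic spreads of $\omega$ and
$\omega^{(-1)}$, the limit Frobenius complexity of $R$, or the Frobenius
complexity of $R$ in any one fixed characteristic is NP-hard, even if an
additive error of $(\#P)^{1-\delta}$ is allowed.
\end{abstract}

\section{Introduction}

The ring of Frobenius operators on the injective hull of the residue
field of a local ring was introduced by Lyubeznik and Smith \cite{ls}.
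It need not be finitely generated, and the Frobenius complexity $\cxf$ of
Enescu and Yao \cite{ey} measures how fast new generators appear.
By a theorem of Katzman, Schwede, Singh and Zhang \cite{kssz}, for a
normal Cohen--Macaulay ring this invariant is determined by the
anticanonical fiber cone
$\bigoplus_{n\geq0}\omega^{(-n)}/\mm\omega^{(-n)}$.

For a non-Gorenstein anticanonical level Hibi ring, Page \cite{pag}
found the limit of $\cxf$ as the characteristic $p$ tends to infinity.
It is the number of elements of the defining poset $P$ lying on no
shortest maximal chain, so it can be read off by a shortest path
computation.
Miyazaki \cite{miy} proved that for every non-Gorenstein Hibi ring the
limit is one less than the analytic spread of $\omega^{(-1)}$.
He wrote the fiber cones of $\omega$ and $\omega^{(-1)}$ as sums of
Ehrhart rings of polytopes indexed by certain zigzag sequences in $P$.
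The limit thus becomes a maximum over all such sequences.
He asked for the structure of the complex formed by these polytopes
\cite[Problem 5.4]{miy} and pointed out the analogy between the fiber
cones and Stanley--Reisner rings.

We solve this problem and then ask how complicated these fiber cones can
be.
In particular, we ask whether the maximum can be replaced by a formula
as efficient as Page's.
Our results are the following.
\begin{enumerate}
\item
Miyazaki's complex is the complex of bounded faces of a single
polyhedron. It is contractible, and its faces correspond to explicit
sets of edges of the Hasse diagram (Theorem \ref{thm:structure}).
\item
The homology of every simplicial complex occurs in the local cohomology
of a canonical fiber cone and of an anticanonical fiber cone
(Theorem \ref{thm:universal}).
The depth can drop by arbitrarily prescribed amounts in any finite set
of characteristics (Corollary \ref{cor:char}).
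\item
The two analytic spreads and the limit Frobenius complexity are NP-hard
to approximate within $(\#P)^{1-\delta}$ for every $\delta>0$.
So is the Frobenius complexity itself, for each fixed $p$
(Theorem \ref{thm:hard}).
Hence no formula computable in polynomial time extends Page's to all
Hibi rings, unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
The first result is elementary, and the main content of the paper is in
the other two.
All three concern Hibi rings only.
We also fall short in one respect: we do not decide whether the
Cohen--Macaulay property of the fiber cone, as opposed to its depth, can
depend on the characteristic.

We use several ideas from earlier work.
Rings glued from Ehrhart rings are the toric face rings of Stanley
\cite{sta}, see \cite{ir}, and their local cohomology was computed by
Brun, Bruns and R\"omer \cite{bbr}.
The encoding of a simplicial complex by a bipartite graph appears in
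Nagel--Reiner \cite{nr}. Dalili and Kummini \cite{dk} used it to study
the dependence of Betti numbers on the characteristic.
Our reduction from satisfiability is modeled on the problem of paths
avoiding forbidden pairs \cite{gmo}.

The paper is arranged as follows.
In \S\ref{sec:pre} we fix notation and state the results we quote.
In \S\ref{sec:complex} we determine the polytopal complex.
In \S\ref{sec:network} we describe the way of building posets that is
used in the last two sections.
In \S\ref{sec:depth} we study local cohomology and depth, and in
\S\ref{sec:hard} analytic spreads and Frobenius complexity.

\section{Posets, Hibi rings and toric face rings}\label{sec:pre}

Throughout, $\KK$ is a field, $\epsilon\in\{1,-1\}$, and $P$ is a finite
poset with a least element $x_0$.
We write $P^+$ for $P$ with a new greatest element $\infty$ adjoined.
A \emph{cover} is a pair $(x,y)$ in $P^+$ such that $y$ covers $x$.
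It \emph{leaves} a set $I$ if $x\in I$ and $y\notin I$.
An \emph{ideal} always means a nonempty poset ideal of $P$, and $1_I$ is
the indicator function of $I$.
Functions on $P$ are extended to $P^+$ by the value $0$ at $\infty$.

For $\nu\in\ZZ^P$ put $T^\nu=\prod_{x\in P}T_x^{\nu(x)}$.
The Hibi ring of $P$ \cite{hib} is
$R=\KK[T^{1_I}\mid I\text{ is an ideal}]$, and these monomials generate
its graded maximal ideal $\mm$.
The ring $R$ is normal and Cohen--Macaulay. It is Gorenstein exactly
when all maximal chains of $P$ have the same length.
Let $\omega$ be the canonical ideal, $\omega^{(n)}$ its $n$-th
divisorial power, and
$$
F^{(\epsilon)}=\bigoplus_{n\geq0}
\omega^{(n\epsilon)}/\mm\omega^{(n\epsilon)} .
$$
We shall work with the polyhedron
$$
Q^{(\epsilon)}=\{\nu\in\RR^P\mid \nu(x)-\nu(y)\geq\epsilon
\text{ for every cover }(x,y)\}.
$$

\begin{fact}[{\cite[Theorem 2.9]{miy}}]\label{fact:basis}
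For $n>0$, the monomials $T^\nu$ with
$\nu\in nQ^{(\epsilon)}\cap\ZZ^P$ form a $\KK$-basis of
$\omega^{(n\epsilon)}$, and
$\omega^{(n\epsilon)}=(\omega^{(\epsilon)})^n$.
\end{fact}

Thus $F^{(\epsilon)}$ is the fiber cone of $\omega^{(\epsilon)}$, and
its dimension is the analytic spread of $\omega^{(\epsilon)}$.

Suppose that $\KK$ has characteristic $p$ and write $F=F^{(-1)}$.
For $e\geq1$ let $c_e$ be the codimension in $F_{p^e-1}$ of the
$\KK$-span of the elements
\begin{equation}\label{eq:product}
ab^{p^i},\qquad a\in F_{p^i-1},\quad b\in F_{p^{e-i}-1},\quad 0<i<e .
\end{equation}

\begin{fact}[{\cite[Theorem 3.3]{kssz}, \cite[\S\S6--8]{miy}}]
\label{fact:frob}
If $c_e\neq0$ for infinitely many $e$, then
$\cxf(R)=\log_p\inf\{\lambda>0\mid c_e=O(\lambda^e)\}$.
If $R$ is not Gorenstein, then
$\lim_{p\to\infty}\cxf(R)=\dim F^{(-1)}-1$.
\end{fact}

Next let $\CC$ be a complex of lattice polytopes in $\RR^d$ with union
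$|\CC|$.
Its \emph{toric face ring} $\KK[\CC]$ has as basis the lattice points of
the cones over the faces of $\CC\times\{1\}$.
Two basis elements multiply to their sum if they lie in a common cone,
and to zero otherwise.
For a nonempty face $G$, let $\lk G$ be the order complex of the poset
of faces of $\CC$ that properly contain $G$.
We use the convention $\tH^{-1}(\{\emptyset\};\KK)=\KK$, and write
$H^i_+$ for local cohomology at the graded maximal ideal.

\begin{fact}[\cite{bbr}]\label{fact:bbr}
Let $a\in\ZZ^{d+1}$. If $a$ is in the relative interior of the cone over
a nonempty face $G$, then
$$
H^i_+(\KK[\CC])_{-a}\cong\tH^{i-\dim G-2}(\lk G;\KK).
$$
The component of multidegree $0$ is $\tH^{i-1}(|\CC|;\KK)$.
All other components vanish.
\end{fact}

\section{The polytopal complex of the fiber cone}\label{sec:complex}

For $\nu\in Q^{(\epsilon)}$, the \emph{slack} of a cover $(x,y)$ is
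$\nu(x)-\nu(y)-\epsilon$.
A cover with slack $0$ is \emph{tight}, and $E(\nu)$ is the set of tight
covers.
Let $\BB^{(\epsilon)}$ be the complex of bounded faces of
$Q^{(\epsilon)}$.
These faces are lattice polytopes, since $Q^{(\epsilon)}$ is defined by
integral bounds on differences of coordinates.

\begin{definition}
Let $E$ be a set of covers.
Form a directed graph $D_E$ on $P^+$ with an arc $x\to y$ of weight
$-\epsilon$ for every cover $(x,y)$, and an arc $y\to x$ of weight
$\epsilon$ for every $(x,y)\in E$.
We say that $E$ is \emph{closed} if $D_E$ has no directed cycle of
negative weight and every cover whose arc lies on a directed cycle of
weight $0$ belongs to $E$.
We say that $E$ is a \emph{transversal} if every ideal is left by some
cover in $E$.
\end{definition}

The set $E$ is a transversal if and only if $D_E$ contains a directed
path from $\infty$ to $x_0$.
Indeed, the sets that no arc of $D_E$ enters, and that are nonempty and
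avoid $\infty$, are exactly the ideals left by no cover in $E$.
Every ideal contains $x_0$, and if $x_0$ cannot be reached from $\infty$
then the unreachable elements form such a set.
In particular, both conditions can be tested in polynomial time.

\begin{lemma}\label{lem:bounded}
A point $\nu\in Q^{(\epsilon)}$ lies in $|\BB^{(\epsilon)}|$ if and only
if $E(\nu)$ is a transversal.
For $n>0$ and $\nu\in nQ^{(\epsilon)}\cap\ZZ^P$, we have
$T^\nu\notin\mm\omega^{(n\epsilon)}$ if and only if
$\nu/n\in|\BB^{(\epsilon)}|$.
\end{lemma}

\begin{proof}
The recession cone of the smallest face containing $\nu$ consists of the
functions $\xi$ with $\xi(x)\geq\xi(y)$ for all covers and equality on
$E(\nu)$.
If $\xi\neq0$ is such a function, then $\{\xi>0\}$ is an ideal left by
no tight cover.
Conversely, the indicator function of such an ideal is in the recession
cone. This proves the first assertion.

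By Fact \ref{fact:basis}, $T^\nu\in\mm\omega^{(n\epsilon)}$ if and only
if $\nu-1_I\in nQ^{(\epsilon)}$ for some ideal $I$.
As $\nu$ is integral, this means that no cover in $E(\nu/n)$ leaves $I$.
\end{proof}

\begin{thm}\label{thm:structure}
\begin{enumerate}
\item
$F^{(\epsilon)}\cong\KK[\BB^{(\epsilon)}]$, and $\BB^{(\epsilon)}$ is
the complex of \cite[Problem 5.4]{miy}.
\item
The poset of nonempty faces of $\BB^{(\epsilon)}$ is anti-isomorphic to
the poset of closed transversals.
The dimension of the face corresponding to $E$ is one less than the
number of connected components of the graph $(P^+,E)$.
\item
$|\BB^{(\epsilon)}|$ is contractible. Consequently
$$
\depth F^{(\epsilon)}=
\min\{\dim G+i+2\mid \emptyset\neq G\in\BB^{(\epsilon)},\
\tH^i(\lk G;\KK)\neq0\}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
1. By Lemma \ref{lem:bounded} the two rings have the same basis.
A proper convex combination of two points of $Q^{(\epsilon)}$ lies on a
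face if and only if both points do. Hence the multiplications agree.

Each polytope $C$ of \cite[\S4]{miy} is bounded and is obtained from
$Q^{(\epsilon)}$ by turning valid inequalities into equalities. So it
belongs to $\BB^{(\epsilon)}$.
Conversely, take a rational point $\nu/n$ in the relative interior of a
bounded face $G$, with $\nu$ integral.
Then $T^\nu$ is a minimal generator of $\omega^{(n\epsilon)}$, so $\nu$
lies in $nC$ for one of these polytopes $C$ by \cite[\S5]{miy}.
Therefore $G$ is a face of $C$.

2. The face on which all covers in $E$ are tight is defined by the
inequalities $\nu(v)-\nu(u)\leq w$, one for each arc $u\to v$ of $D_E$
of weight $w$.
Such a system is solvable if and only if there is no negative cycle.
In that case an inequality holds with equality for all solutions if and
only if its arc lies on a cycle of weight $0$ (see \cite[Chapter 8]{sch}).
So the closed sets are exactly the sets $E(\nu)$, and we apply Lemma
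\ref{lem:bounded}.
The affine hull of the face has one free parameter for each component of
$(P^+,E)$ not containing $\infty$.

3. Let $\nu_0(x)$ be the maximum of $\epsilon t$ over the lengths $t$ of
saturated chains from $x$ to $\infty$.
Then $\nu_0$ is the coordinatewise least point of $Q^{(\epsilon)}$.
For $\nu\in|\BB^{(\epsilon)}|$ and real $s\geq0$ put
$\nu_s=\max\{\nu-s,\nu_0\}\in Q^{(\epsilon)}$.
This truncation is taken from \cite[\S3]{miy}.
We claim that $E(\nu_s)$ is a transversal.

Let $I$ be an ideal.
If $\nu_s(x)=\nu_0(x)$ for some $x\in I$, then a chain from $x$ to
$\infty$ attaining $\nu_0(x)$ is tight for $\nu_s$, and it leaves $I$.
Otherwise $\nu_s=\nu-s$ on $I$.
A cover $(x,y)\in E(\nu)$ leaving $I$ then satisfies
$\nu_s(x)-\nu_s(y)\leq\nu(x)-\nu(y)=\epsilon$, so it is tight for
$\nu_s$. This proves the claim.

Since $|\BB^{(\epsilon)}|$ is compact, letting $s$ increase contracts it
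to $\nu_0$. The formula for the depth follows from Fact \ref{fact:bbr}.
\end{proof}

\section{Posets defined by networks}\label{sec:network}

\begin{definition}
A \emph{network} is a finite acyclic directed graph, possibly with
parallel arcs, with a unique source $x_0$ and a unique sink $\infty$, in
which every arc has a positive integer length.
We require that an arc of length $1$ be the only directed path between
its ends.
The vertices are called \emph{nodes}.
A \emph{cut} is a set of nodes that contains $x_0$, does not contain
$\infty$, and is entered by no arc.
\end{definition}

Replace every arc of a network by a directed path of the given length.
The result is the Hasse diagram of $P^+$ for a poset $P$, which we call
the poset of the network.
For a function $\nu$ on the nodes with $\nu(\infty)=0$, the \emph{slack}
of an arc $x\to y$ of length $l$ is $\nu(x)-\nu(y)-\epsilon l$, and the
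arc is \emph{tight} if this is $0$.
If $\nu\in Q^{(\epsilon)}$, the slack of an arc is the sum of the slacks
of its covers.
Conversely, suppose that all arcs have nonnegative slack for a function
on the nodes.
Its extensions to points of $Q^{(\epsilon)}$ then correspond to the ways
of distributing the slack of each arc among its covers.

\begin{lemma}\label{lem:cut}
Let $P$ be the poset of a network.
A point $\nu\in Q^{(\epsilon)}$ lies in $|\BB^{(\epsilon)}|$ if and only
if every cut is left by a tight arc.
\end{lemma}

\begin{proof}
Suppose that no tight cover leaves an ideal $I$.
The nodes in $I$ form a cut.
Each arc leaving this cut contains a cover leaving $I$, so it is not
tight.

Conversely, suppose that no tight arc leaves a cut.
Choose a cover of positive slack on each leaving arc.
Add to the cut the interior elements of the arcs with both ends in it,
and the part of each leaving arc below the chosen cover.
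This gives an ideal left by no tight cover.
Now apply Lemma \ref{lem:bounded}.
\end{proof}

\section{Local cohomology and depth of fiber cones}\label{sec:depth}

Let $\Gamma$ be a bipartite graph with parts $A$ and $B$ and at least
one edge, and put $V=A\cup B$.
Fix an integer $k\geq2$ and put $l=k+1+\epsilon$, so that $l\geq2$.
Consider the network with nodes $V\cup\{x_0,\infty\}$ and the following
arcs:
\begin{itemize}
\item for $a\in A$, an arc $x_0\to a$ of length $k$ and an arc
$a\to\infty$ of length $l$;
\item for $b\in B$, an arc $x_0\to b$ of length $l$ and an arc
$b\to\infty$ of length $k$;
\item for each edge $ab$ of $\Gamma$, an arc $a\to b$ of length $1$.
\end{itemize}
Let $P$ be its poset.
For $v\in V$, the two arcs joining $v$ to $x_0$ and $\infty$ form a
chain of $k+l$ covers.
We call the $l$ covers on the arc of length $l$ the \emph{marked} covers
of $v$.

Let $\Pi$ be the product over $v\in V$ of standard simplices, the factor
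for $v$ having one barycentric coordinate for each of these $k+l$
covers. Its dimension is
$$
N=(k+l-1)\#V .
$$
Let $\CC$ be the complex of those faces of $\Pi$ on which, for some edge
$ab$ of $\Gamma$, all marked coordinates of $a$ and of $b$ vanish.

\begin{lemma}\label{lem:pyramid}
$F^{(\epsilon)}$ is isomorphic to the polynomial ring $\KK[\CC][z]$.
\end{lemma}

\begin{proof}
For $\nu\in Q^{(\epsilon)}$ put $h=\nu(x_0)-\epsilon(k+l)$.
The slacks along the chain of each $v\in V$ are nonnegative with sum
$h$, and they determine $\nu$.
Let $\alpha_v$ be the sum of the slacks of the marked covers of $v$.
Then $\nu(a)=\epsilon l+\alpha_a$ and $\nu(b)=\epsilon k+h-\alpha_b$.
Since $l-k-1=\epsilon$, the slack of $a\to b$ is
\begin{equation}\label{eq:gamma}
1-h+\alpha_a+\alpha_b .
\end{equation}
We claim that $\nu\in|\BB^{(\epsilon)}|$ if and only if
$\alpha_a=\alpha_b=0$ for some edge $ab$.

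Suppose that there is such an edge.
A cut containing $a$ is left by the tight arc $a\to\infty$.
A cut not containing $a$ does not contain $b$, so it is left by the
tight arc $x_0\to b$.
Hence $\nu\in|\BB^{(\epsilon)}|$ by Lemma \ref{lem:cut}.

Suppose that there is no such edge. Then $h>0$. Put
$$
I=\{x_0\}\cup\{a\in A\mid\alpha_a>0\}
\cup\{b\in B\mid\alpha_b=0\text{ or }\alpha_b<h-1\}.
$$
If $ab$ is an edge and $b\in I$, then $\alpha_a>0$, by our assumption in
the first case and by \eqref{eq:gamma} in the second.
So $I$ is a cut.
An arc leaving $I$ is of one of the forms $x_0\to a$, $a\to\infty$,
$x_0\to b$, $b\to\infty$, $a\to b$.
Its slack is respectively $h$, $\alpha_a$, $\alpha_b$, $h-\alpha_b$, or
at least $\alpha_a$, and in each case it is positive.
This proves the claim.

If $\alpha_a=\alpha_b=0$, then $h\leq1$ by \eqref{eq:gamma}.
Conversely, \eqref{eq:gamma} is nonnegative for all edges when $h\leq1$.
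Thus, in the coordinates given by the slacks, $|\BB^{(\epsilon)}|$ is
the union of the sets $h|\CC|$ for $0\leq h\leq1$.
A lattice point of $n|\BB^{(\epsilon)}|$ is therefore the same as an
integer $0\leq h\leq n$ together with a lattice point of $h|\CC|$.
We send it to the corresponding basis element of $\KK[\CC]$ multiplied
by $z^{n-h}$.
On both sides, a product of basis elements is given by adding
coordinates if the sum is again a basis element, and is zero otherwise.
\end{proof}

For $W\subset V$, let $\Ind(W)$ be the simplicial complex of subsets of
$W$ that contain no edge of $\Gamma$.

\begin{lemma}\label{lem:depth}
The ring $F^{(\epsilon)}$ is equidimensional of dimension $N+2-2l$.
If $W\subset V$ contains an edge, there is a multidegree in which
$H^{N-(l-1)\#W-j}_+(F^{(\epsilon)})$ is isomorphic to
$\tH_j(\Ind(W);\KK)$ for all $j$.
Every nonzero multigraded component of the local cohomology is of this
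form. In particular,
$$
\depth F^{(\epsilon)}=N-\max\{(l-1)\#W+j\},
$$
the maximum being over all $W$ containing an edge and all $j$ with
$\tH_j(\Ind(W);\KK)\neq0$.
\end{lemma}

\begin{proof}
The maximal faces of $\CC$ correspond to the edges of $\Gamma$ and have
dimension $N-2l$. This gives the first assertion.
They all contain the face on which every marked coordinate vanishes, so
$|\CC|$ is contractible.

Let $G$ be a nonempty face of $\CC$ and $Z$ the set of coordinates
vanishing on $G$. Then $\dim G=N-\#Z$.
Let $W$ be the set of $v\in V$ all of whose marked coordinates are in
$Z$. It contains an edge.
The faces of $\Pi$ containing $G$ correspond to the subsets
$\sigma\subset Z$ of coordinates that no longer vanish.
Such a face is in $\CC$ if and only if $\sigma$ avoids the marked
coordinates of both ends of some edge in $W$.
These sets $\sigma$ form a simplicial complex $\Lambda$, and $\lk G$ is
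its barycentric subdivision.

If some element of $Z$ is not a marked coordinate of a vertex of $W$,
then $\Lambda$ is a cone.
Otherwise $\#Z=l\,\#W$, and this case occurs for every $W$ containing an
edge.
Send each coordinate in $Z$ to its vertex.
This maps $\Lambda$ onto
$$
\Lambda_W=\{\tau\subset W\mid W\setminus\tau\text{ contains an edge}\},
$$
and the inverse image of each simplex is a simplex.
So $\Lambda$ and $\Lambda_W$ are homotopy equivalent.
Now $\Lambda_W$ is the Alexander dual of $\Ind(W)$ on the ground set
$W$. By Alexander duality \cite{bt},
$$
\tH^{\#W-j-3}(\lk G;\KK)\cong\tH_j(\Ind(W);\KK).
$$
By Fact \ref{fact:bbr}, this group occurs in the local cohomology of
$\KK[\CC]$ in cohomological degree
$$
(N-l\,\#W)+2+(\#W-j-3)=N-1-(l-1)\#W-j .
$$
Adjoining the variable $z$ raises this degree by one.
\end{proof}

Now let $\Delta$ be a finite simplicial complex with at least two
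facets.
Let $A$ be its set of vertices and $B$ its set of facets, and join
$a\in A$ to $b\in B$ in $\Gamma$ when $a\notin b$.
For $W\subset V$, let $\Delta_W$ be the subcomplex of $\Delta$
consisting of the subsets of $W\cap A$ contained in some member of
$W\cap B$.
The next lemma is known \cite{nr,dk}. We include the short proof.

\begin{lemma}\label{lem:susp}
If $W$ contains an edge, then
$\tH_{j+1}(\Ind(W);\KK)\cong\tH_j(\Delta_W;\KK)$ for all $j$.
\end{lemma}

\begin{proof}
The complex $\Ind(W)$ is the union of the simplex $X$ on $W\cap A$ and
the union $Y$ of the closed stars of the vertices $b\in W\cap B$.
The intersection of any nonempty family of these stars is a cone, so $Y$
is contractible by the nerve theorem.
Since $X\cap Y=\Delta_W$, the Mayer--Vietoris sequence gives the result.
\end{proof}

\begin{thm}\label{thm:universal}
Let $\Delta$ be a finite simplicial complex with at least two facets and
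let $\epsilon\in\{1,-1\}$.
There are a poset $P$ and an integer $c$ such that the following hold
over every field $\KK$.
\begin{enumerate}
\item
$F^{(\epsilon)}$ is equidimensional, and in a suitable multidegree
$H^{c-j}_+(F^{(\epsilon)})$ is isomorphic to $\tH_j(\Delta;\KK)$ for all
$j$.
\item
If $\Delta$ is not acyclic over $\KK$, then
$$
\depth F^{(\epsilon)}=c-\max\{j\mid\tH_j(\Delta;\KK)\neq0\}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Take the poset above, with $k$ so large that $l-1\geq\dim\Delta$.
Put $c=N-(l-1)\#V-1=k\,\#V-1$.
Since $\Delta_V=\Delta$, the first assertion is the case $W=V$ of Lemmas
\ref{lem:depth} and \ref{lem:susp}.

Suppose that $\Delta$ is not acyclic over $\KK$.
Then $W=V$ contributes at least $(l-1)\#V+1$ to the maximum in Lemma
\ref{lem:depth}.
By Lemma \ref{lem:susp}, a proper subset $W$ contributes at most
$$
(l-1)(\#V-1)+\dim\Delta+1\leq(l-1)\#V+1 .
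$$
So the maximum is attained at $W=V$.
\end{proof}

\begin{cor}\label{cor:char}
Let $\epsilon\in\{1,-1\}$ and let $d$ be an integer-valued function on
the set of primes. The following are equivalent.
\begin{enumerate}
\item
There is a poset $P$ such that, for every prime $p$, the depth of
$F^{(\epsilon)}$ in characteristic $p$ is its depth in characteristic
zero minus $d(p)$.
\item
$d(p)\geq0$ for all $p$, and $d(p)=0$ for all but finitely many $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The first condition implies the second by Theorem \ref{thm:structure}
and the universal coefficient theorem.
For the converse, take the wedge of a circle and of one Moore space
$M(\ZZ/p,d(p))$ for each $p$ with $d(p)>0$, and let $\Delta$ triangulate
it.
The top nonzero homology of $\Delta$ is in degree $1$ in characteristic
zero and in degree $1+d(p)$ in characteristic $p$.
Apply Theorem \ref{thm:universal}.
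\end{proof}

\begin{example}
Let $\Delta$ be the triangulation of the real projective plane with $6$
vertices and $10$ facets, and let $\epsilon=-1$ and $k=l=2$.
Then $\#P=49$, $N=48$ and $\dim F^{(-1)}=46$.
In characteristic $2$, the maximum in Lemma \ref{lem:depth} is $16+3$,
attained at $W=V$.
In any other characteristic $\Delta$ is acyclic and no subcomplex has
second homology.
The maximum is then $15+2$, attained by omitting one facet.
So $F^{(-1)}$ has depth $29$ in characteristic $2$ and depth $31$ in all
other characteristics.
\end{example}

The rings in this example are not Cohen--Macaulay over any field, and
the following remains open.

\begin{prob}
Can $F^{(\epsilon)}$ be Cohen--Macaulay over one field and not over
another?
\end{prob}

\section{Analytic spreads and Frobenius complexity}\label{sec:hard}

Consider the following problem.
We are given disjoint nonempty finite sets $V_1,\ldots,V_k$ and a set of
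\emph{conflicts}, each a pair $(u,v)$ with $u\in V_i$, $v\in V_j$ and
$i<j$.
A \emph{solution} is a choice of elements $u_i\in V_i$, no two of which
are in conflict.
Deciding whether a solution exists is NP-hard.
Indeed, given a formula in conjunctive normal form, let $V_i$ be the
occurrences of literals in the $i$-th clause and put complementary
literals in conflict.

Fix such data and a positive integer $M$.
We define a network with nodes $x_0$, $w_0,\ldots,w_k$, $t$, $\infty$,
and two nodes $u^-$, $u^+$ for each $u\in\bigcup_iV_i$.
Give the nodes other than $\infty$ the heights
$$
\rho(x_0)=12,\quad \rho(u^-)=8,\quad \rho(w_i)=6,\quad
\rho(u^+)=4,\quad \rho(t)=0 .
$$
An arc $x\to y$ is called \emph{exact} if it has length
$\rho(x)-\rho(y)$ and \emph{loose} if it has length
$\rho(x)-\rho(y)-\epsilon$.
The arcs are as follows.
\begin{itemize}
\item \emph{Light arcs}, all exact:
$x_0\to w_k$, $w_0\to t$, and, for $u\in V_i$, the three arcs
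$w_{i-1}\to u^+$, $u^-\to u^+$ and $u^-\to w_i$.
\item \emph{Heavy arcs}, each taken in $M$ parallel copies:
an exact arc $v^-\to u^+$ for each conflict $(u,v)$; loose arcs
$x_0\to u^-$ and $u^+\to t$ for each $u$; and loose arcs $x_0\to w_0$
and $w_k\to t$.
\item Two \emph{final arcs} $t\to\infty$, of lengths $3$ and
$3+\epsilon$.
\end{itemize}
Every arc has length at least $2$, and every heavy arc has length at
least $3$.
Let $P$ be the poset of this network.
Let $n_0$ be the number of elements of $P$ that are not interior to a
heavy arc.
Then $\#P=n_0+\lambda M$, where $n_0$ and $\lambda$ do not depend on $M$
and are polynomially bounded in the size of the data.

For a function $\nu$ on the nodes, put $\xi=\nu-\epsilon\rho$ on the
nodes other than $\infty$.
An exact arc $x\to y$ has slack $\xi(x)-\xi(y)$, and a loose one has
slack $\xi(x)-\xi(y)+1$.
The slack of the final arc of length $3$ exceeds that of the other final
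arc by $1$.

\begin{lemma}\label{lem:gap}
If there is a solution, then $\dim\BB^{(\epsilon)}\geq\#P-n_0$.
If there is none, then $\dim\BB^{(\epsilon)}\leq\#P-2M$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_k$ be a solution.
Choose $\nu(t)$ so that the final arc of length $3+\epsilon$ is tight.
For each $u$ not in the solution, put
$\xi(u^-)=\xi(t)+\frac12$ and $\xi(u^+)=\xi(t)-\frac12$.
On all remaining nodes other than $\infty$, put $\xi=\xi(t)$.
All slacks are nonnegative.
Every heavy arc has slack at least $\frac12$, since no conflict has both
members in the solution.
Consecutive terms of the sequence
$$
x_0,\ w_k,\ u_k^-,\ u_k^+,\ w_{k-1},\ \ldots,\
u_1^-,\ u_1^+,\ w_0,\ t,\ \infty
$$
are joined by tight arcs, in one direction or the other.
One of these arcs crosses any given cut, and it leaves the cut because
no arc enters a cut.
Distribute the slack of each arc equally among its covers.
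By Lemma \ref{lem:cut} we obtain a point $\nu\in|\BB^{(\epsilon)}|$.
The $\lambda M$ interior elements of heavy arcs are isolated in
$(P^+,E(\nu))$, so $\dim\BB^{(\epsilon)}\geq\lambda M$ by Theorem
\ref{thm:structure}.

Next let $\nu\in|\BB^{(\epsilon)}|$ be a point at which no heavy arc is
tight. We show that there is a solution.
For $1\leq i\leq k$, the set
$$
\{x_0\}\cup\{w_j\mid j\geq i\}\cup\{u^-\mid u\in V_j,\ j\geq i\}
\cup\{u^+\mid u\in V_j,\ j>i\}
$$
is a cut.
Apart from heavy arcs, the only arcs leaving it are $u^-\to u^+$ with
$u\in V_i$.
By Lemma \ref{lem:cut}, one of these is tight, say for $u_i\in V_i$.
Hence
$$
\xi(w_{i-1})\geq\xi(u_i^+)=\xi(u_i^-)\geq\xi(w_i)
\qquad(1\leq i\leq k).
$$
It follows that $\xi(u_j^-)\leq\xi(u_i^+)$ for $i<j$.
If $(u_i,u_j)$ were a conflict, the heavy arc $u_j^-\to u_i^+$ would
have slack at most $0$, contrary to our assumption.
So $u_1,\ldots,u_k$ is a solution.

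Therefore, if there is no solution, some heavy arc is tight at each
$\nu\in|\BB^{(\epsilon)}|$, and then so are all its $M$ copies.
Their interior elements, at least $2M$ in number, lie in the component
of $(P^+,E(\nu))$ containing their end nodes.
This graph thus has at most $\#P+1-2M$ components, and we apply Theorem
\ref{thm:structure} again.
\end{proof}

The final arcs allow us to pass from the limit to a fixed
characteristic.

\begin{lemma}\label{lem:fixedp}
Let $\epsilon=-1$ and let $P$ be the poset above.
Then $R$ is not Gorenstein, and over every field of positive
characteristic
$$
\dim\BB^{(-1)}-2\leq\cxf(R)\leq\dim\BB^{(-1)} .
$$
\end{lemma}

\begin{proof}
The two final arcs have different lengths, so $R$ is not Gorenstein.
Put $F=F^{(-1)}$ and $d=\dim\BB^{(-1)}$.
Then $\dim_\KK F_n$ lies between two positive multiples of $n^d$ for
$n\geq1$. In particular $c_e=O(p^{ed})$.

The set of all nodes other than $\infty$ is a cut.
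So at every point of $|\BB^{(-1)}|$, the final arc of length $2$ is
tight and the final arc of length $3$ has slack $1$.
To a basis element $T^\nu$ of $F_n$ assign the triple of integers
$\nu(x)-\nu(y)+n$, where $(x,y)$ runs over the three covers of the
latter arc.
These integers are nonnegative with sum $n$, and triples add under
nonzero products.
By Lemma \ref{lem:cut}, the triple may be changed to any other such
triple while the rest of $\nu$ is kept.
Hence each triple belongs to exactly $\dim_\KK F_n/\binom{n+2}{2}$ basis
elements.

Let $n=p^e-1$ and consider the triple
$$
\tau=(p^{e-1}-1,\ p^{e-1}-1,\ p^e-2p^{e-1}+1).
$$
For $0<i<e$, the remainders of its entries modulo $p^i$ are $p^i-1$,
$p^i-1$ and $1$, whose sum exceeds $p^i-1$.
So $\tau$ cannot be written as $\tau'+p^i\tau''$ with nonnegative
integral triples $\tau',\tau''$ such that $\tau'$ has sum $p^i-1$.
The span of the elements \eqref{eq:product} is spanned by the products
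in which $a$ and $b$ are basis elements.
Hence the basis elements with triple $\tau$ are linearly independent
modulo this span, and
$$
c_e\geq\dim_\KK F_{p^e-1}\Big/\binom{p^e+1}{2}\geq\kappa\,p^{e(d-2)}
$$
for some constant $\kappa>0$.
The lemma now follows from Fact \ref{fact:frob}.
\end{proof}

\begin{thm}\label{thm:hard}
Fix $0<\delta<1$.
Given a poset $P$ whose Hibi ring $R$ is not Gorenstein, it is NP-hard
to compute any one of the following with additive error at most
$(\#P)^{1-\delta}$:
\begin{enumerate}
\item the analytic spread of $\omega$;
\item the analytic spread of $\omega^{(-1)}$;
\item the limit Frobenius complexity $\lim_{p\to\infty}\cxf(R)$;
\item the Frobenius complexity $\cxf(R)$ over a fixed field of positive
characteristic.
\end{enumerate}
For each of the first three invariants, deciding whether it is at least
a given integer is NP-complete.
\end{thm}

\begin{proof}
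Use the poset above with $\epsilon=1$ in the first case and
$\epsilon=-1$ in the others.
Its Hibi ring is not Gorenstein, because of the final arcs.
Let $X$ be the invariant in question.
By Theorem \ref{thm:structure}, Fact \ref{fact:frob} and Lemma
\ref{lem:fixedp},
$$
\dim\BB^{(\epsilon)}-2\leq X\leq\dim\BB^{(\epsilon)}+1 .
$$
By Lemma \ref{lem:gap}, we have $X\geq\#P-n_0-2$ if there is a solution
and $X\leq\#P-2M+1$ if there is none.

Put $m=n_0+\lambda$, so that $m>n_0\geq3$.
Fix an integer $r\geq2$ with $(r+1)\delta\geq2$ and take $M=m^r$.
Then $P$ can be constructed in polynomial time.
The two bounds on $X$ differ by $2M-n_0-3>M$.
On the other hand $\#P\leq m^{r+1}$, so
$(\#P)^{1-\delta}\leq m^{r-1}<M/2$.
An approximation of $X$ with the stated error therefore decides whether
a solution exists.

Finally, each of the first three invariants is $\dim\BB^{(\epsilon)}$ or
$\dim\BB^{(\epsilon)}+1$.
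By Theorem \ref{thm:structure}, a lower bound for it is certified by a
closed transversal with sufficiently many components.
Such a certificate can be checked in polynomial time.
\end{proof}

\end{document}
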